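\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\pos}[1]{\langle #1\rangle}

\begin{document}
\title{Incentives and Coordination at a Bottleneck:\\ All Regimes and All Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the bottleneck game of Babaioff and Oren, $n$ agents choose when to join an observable queue. A time step costs $1$ outside the queue and $w>1$ inside it. The inefficiency of symmetric equilibria was known in two extreme regimes, in which one of $n$ and $w$ is much larger than the other. We determine it in every regime: for $w>2$ each agent pays $(1+O(\frac{\log n}{n}))\,wF(n/w)$, where $F$ is an explicit function. The error is uniform in $w$ and its order is best possible. We also give a uniform formula for the cost of the best symmetric profile, and so separate the loss due to incentives from the loss due to lack of coordination at every ratio $n/w$.

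Our upper bounds hold for all Nash equilibria, including asymmetric and history-dependent ones. Babaioff and Oren suspected that symmetric equilibria are the worst ones. We show that this is true asymptotically, but false as an exact statement for every $n\ge5$. Finally, for all $n$ and $w$, no Nash equilibrium costs more than twice the best symmetric profile, and the factor $2$ is tight.
\end{abstract}

\section{Introduction}
Vickrey's bottleneck model \cite{Vic} explains congestion as the outcome of timing decisions: commuters who share a road of limited capacity weigh the cost of traveling at an inconvenient time against the cost of standing in traffic. Babaioff and Oren \cite{BO} introduced a version with finitely many agents who can see the queue. They asked how inefficient its symmetric equilibria are, and how much of the loss should be blamed on selfishness rather than on symmetry itself.

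They gave two answers. When the population is very large relative to the cost of queuing, equilibria lose a factor of $2$, all of it because of selfishness. When the cost of queuing is very large relative to the population, the loss is unbounded and nearly all of it is caused by symmetry. This leaves open what happens between the two extremes, and whether other equilibria can be worse. We answer both questions.

\xhdr{The Model}
The game $G(n;w)$ of \cite{BO} has $n$ agents and a first-come-first-served queue that processes one agent per time step. In every step, each agent who is still outside may join, and ties are broken uniformly at random. Until he is processed, an agent pays $1$ for each step outside and $w>1$ for each step in line. The social cost is the sum of the expected costs. Its minimum, $n(n-1)/2$, is attained when the agents enter one at a time.

\xhdr{Solution Concept}
As in \cite{BO}, a profile is \emph{symmetric} if all agents use the same entry probability, and it depends only on the numbers of agents outside and in line. Symmetric equilibria always exist \cite{BO}. We write $c_{n,w}(S)$ for the cost of one agent in a symmetric equilibrium $S$, and $OPT(n,w)$ for the infimum of the social cost over all symmetric profiles. By a \emph{Nash equilibrium} we mean an arbitrary one: strategies may depend on identities and on the whole history, and subgame perfection is not required.

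\xhdr{Our Results}
The bounds of \cite{BO} for $w>2$ are $n-1\le c_{n,w}(S)\le n+O(w\log n)$ and $c_{n,w}(S)=O(n+\sqrt{wn})$, together with $c_{n,w}(S)=(1\pm\eps)\sqrt{wn}$ when $n$ is large and $w$ is large enough in terms of $n$. We replace them by a single formula. Throughout, $Z_\lambda$ is a Poisson variable of mean $\lambda$, and implied constants are absolute unless we say otherwise. Let $\sigma(x)=0$ for $x\le0$, and for $x>0$ let
\begin{equation}\label{eq:sigma}
\sigma(x)=e^{2x}\Big(2x+\sum_{i\ge1}\Pr[Z_{2x}>i]\,\sigma(x-i)\Big).
\end{equation}
The sum is finite, so $\sigma$ is an elementary function between consecutive integers. Define $F:[0,\infty)\to[0,\infty)$ and $\gamma$ by
\begin{equation}\label{eq:F}
\int_0^{F(t)}\frac{\sigma(x)}{1+\sigma(x)}\,dx=t,\qquad \gamma=\int_0^\infty\frac{dx}{1+\sigma(x)}.
\end{equation}
Then $F(t)\sim\sqrt t$ as $t\to0$, and $F(t)-t\to\gamma$ as $t\to\infty$. Numerically, $\gamma\approx0.38$.

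\begin{theorem}\label{thm:main}
For every $n\ge2$, every $w>2$ and every symmetric equilibrium $S$,
\[
c_{n,w}(S)=\Big(1+O\Big(\frac{\log n}{n}\Big)\Big)\,w\,F\Big(\frac nw\Big).
\]
The order of this uniform error cannot be improved. If $n\ge w^2$, then $c_{n,w}(S)=n+\gamma w+O(\log w)$.
\end{theorem}

The two regimes of \cite{BO} are the two ends of $F$. For a case in between, take $w=n$ large. The earlier bounds place the cost between about $n$ and $3.6n$, and the theorem shows that it is about $F(1)n\approx1.37n$.

Next we drop the restriction to symmetric equilibria.

\begin{theorem}\label{thm:all}
For every $n\ge2$ and $w>2$, each agent in each Nash equilibrium pays at most $wF(n/w)+O(1)$. Consequently, the price of anarchy over all Nash equilibria is $(1+O(\frac{\log n}{n}))\cdot 2F(t)/t$, where $t=n/w$.
\end{theorem}

In a footnote to their introduction, Babaioff and Oren suggest that symmetric equilibria are the worst equilibria of the game. The two theorems confirm this up to a factor of $1+O(\frac{\log n}{n})$, uniformly in $w$. The exact statement, however, fails.

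\begin{theorem}\label{thm:counter}
Let $n\ge5$ and $2<w\le2.02$. For every symmetric equilibrium there is a Nash equilibrium in which every agent pays strictly more.
\end{theorem}

To identify the source of the loss we need the symmetric optimum in all regimes. Let $a(r)=0$ for $r\le0$, and for $r>0$ let
\begin{equation}\label{eq:a}
a(r)=\max_{\lambda\ge0}\ e^{\lambda}\Big(r\lambda-\frac{\lambda^2}{2}+\sum_{i\ge1}\Pr[Z_\lambda>i]\,a(r-i)\Big).
\end{equation}
Let $R$ be the inverse of $a$ on $[0,\infty)$, and put $H(t)=t^2/2+\int_0^tR(\theta)\,d\theta$. As usual, $\log^*$ is the iterated logarithm.

\begin{theorem}\label{thm:opt}
For every $n\ge2$ and $w\ge2$,
\[
OPT(n,w)=\Big(1+O\Big(\frac{\log^* n}{n}\Big)\Big)\,w^2H\Big(\frac nw\Big).
\]
Moreover, for fixed $w\geq 2$ we have $OPT(n,w)=\frac{n(n-1)}2+(w-1)\,n\log^*n+O_w(n)$.
\end{theorem}

Thus, for large $n$ and $t=n/w$, the price of anarchy factors as
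\[
\frac{2F(t)}{t}=\underbrace{\frac{2H(t)}{t^2}}_{\text{lack of coordination}}\cdot\underbrace{\frac{tF(t)}{H(t)}}_{\text{incentives}}.
\]
The second factor tends to $\frac{3}{2\sqrt2}$ as $t\to0$ and to $2$ as $t\to\infty$. These are the two constants found in \cite{BO}. Our last result bounds the loss due to incentives with no error term.

\begin{theorem}\label{thm:two}
For every $n\ge2$ and $w>1$, the social cost of every Nash equilibrium is at most $2\cdot OPT(n,w)$. The factor $2$ is best possible.
\end{theorem}

\xhdr{Related Work}
The closest work is \cite{BO}, and we know of no later improvement of its bounds. We take from it the model, the indifference conditions, and the plan of bounding costs by a candidate function instead of computing an equilibrium. The recursion in our warm-up is adapted from its upper bound for fixed $w$.

Strategic timing of arrivals is surveyed by Haviv and Ravner \cite{HR}. Otsubo and Rapoport \cite{OR} compute symmetric equilibria of a discrete bottleneck model numerically. A price of anarchy of $2$ also appears in the concert queuing game of Jain, Juneja and Shimkin \cite{JJS}. In these two models the agents do not see the queue. The question of which equilibrium is worst echoes the Fully Mixed Nash Equilibrium Conjecture for load balancing \cite{Gai}, which Fischer and V\"ocking disproved \cite{FV}.

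Two of our tools are classical. Correcting a potential by the relative value function of a Markov chain is standard in average-cost dynamic programming \cite{Put}. Comparisons of sums of Bernoulli variables under concave functions go back to Hoeffding \cite{Hoe}. We prove the versions that we use.

\xhdr{Paper Outline}
Section~\ref{sec:model} fixes notation and gives two comparison lemmas. Section~\ref{sec:warm} proves Theorem~\ref{thm:two} as a warm-up. Section~\ref{sec:NE} proves Theorems~\ref{thm:main}, \ref{thm:all} and \ref{thm:counter}, and Section~\ref{sec:OPT} proves Theorem~\ref{thm:opt}. The analytic facts about $\sigma$ and $a$ are proved in the appendix.

\section{Model and Preliminaries}\label{sec:model}
A step begins in a \emph{state} $(m,k)$, with $m$ agents outside and $k$ in line. The agents outside see the whole history, including the order of the queue, and decide independently whether to enter. The entrants are appended in a uniformly random order. The head of the queue, if there is one, then leaves and pays nothing for this step. Everyone else pays $w$ if in line and $1$ if outside.

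If $X$ agents enter, the new queue length is $k'=\max\{k+X-1,0\}$. Let $I$ be the indicator that the step is \emph{idle}, that is, $k=X=0$. Then
\begin{equation}\label{eq:idle}
1+k'-k=X+I.
\end{equation}

We often follow a single agent who is outside. He is in \emph{position} $\pos{j,k}$ if $j$ \emph{other} agents are outside and $k$ are in line, so he starts in $\pos{n-1,0}$. If he waits and $X$ others enter, he pays $1$ and moves to $\pos{j-X,k'}$. If he enters, his expected cost is $w(k+\mu/2)$, where $\mu=\E X$.

\subsection{Basic observations}
Given a symmetric equilibrium, call a position \emph{reachable} if it occurs with positive probability, and let $V(j,k)$ be the agent's expected remaining cost there. In particular $c_{n,w}(S)=V(n-1,0)$. The following facts are from \cite{BO}; we include the short proof.

\begin{observation}\label{obs:eq}
Let $w>2$, and let $\pos{j,k}$ be a reachable position of a symmetric equilibrium, with entry probability $q$. If $j=0$ then $V(0,k)=k$. If $j\ge1$ then:
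\begin{itemize}
\item $q<1$, and $V(j,k)=1+\E V(j-X,k')$ with $X\sim\Bin(j,q)$.
\item If $k=0$ then $q>0$. Whenever $q>0$ we have $V(j,k)=w(k+jq/2)$.
\end{itemize}
\end{observation}
\begin{proof}
Equilibrium costs are finite, and play from a reachable position is again an equilibrium. A lone agent does best by waiting for the queue to empty. Let $j\ge1$. If $q=1$, waiting for everyone to leave costs $j+k<w(k+j/2)$, a profitable deviation. If $q=k=0$, the cost is infinite. The two equations say that actions used with positive probability are optimal.
\end{proof}

For the social cost we use a different accounting, in which $X$ counts \emph{all} entrants of a step. Put $v=w-1$, and define the \emph{overhead} of a step in state $(m,k)$ as
\[
mI+v\Big(kX+\frac{X(X-1)}2\Big).
\]
Sums over steps run until the last agent has entered.

\begin{observation}\label{obs:over}
If all agents eventually enter, the total cost is $n(n-1)/2$ plus the sum of the overheads. Also, $\sum_{\rm steps}Xf(m)\ge\sum_{i=1}^nf(i)$ for nondecreasing $f$, and the reverse inequality holds for nonincreasing $f$.
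\end{observation}
\begin{proof}
First charge $1$ to every agent who remains at the end of a step. The non-idle steps contribute $(n-1)+\dots+0$, and an idle step contributes $m$. In addition, an entrant with $\ell$ agents ahead of him pays $v\ell$. For the second statement, give the entrants of a step the \emph{labels} $m,m-1,\dots,m-X+1$. Each label in $\{1,\dots,n\}$ is used exactly once.
\end{proof}

A profile of finite cost has a finite expected number of steps. So in the expectation of a sum of bounded terms over steps, we may replace each term by its conditional expectation at the start of its step.

\subsection{Two recipes for proving bounds}
\begin{definition}
A nonnegative function $U$ on positions is \emph{safe} if for every $\pos{j,k}$, and every sum $X$ of $j$ independent Bernoulli variables with total mean $\mu$,
\[
w(k+\mu/2)\le U(j,k)\qquad\text{or}\qquad 1+\E U(j-X,k')\le U(j,k).
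\]
\end{definition}

\begin{lemma}\label{lem:safe}
If $U$ is safe, then against any strategies of the others, an agent in position $\pos{j,k}$ has a strategy of expected remaining cost at most $U(j,k)$. In particular, in any Nash equilibrium each agent pays at most $U(n-1,0)$.
\end{lemma}
\begin{proof}
At each history the strategies of the others determine the law of $X$. The agent enters if the first inequality holds, and waits otherwise. Charge him his entire queuing cost when he enters. Then the cost charged so far, plus $U$ of his position if he is still outside, is a nonnegative supermartingale. Hence the expected cost charged in any finite number of steps is at most $U(j,k)$, and monotone convergence finishes the proof.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $w>2$, and let $L$ satisfy $L(0,k)\le k$. Suppose that for $j\ge1$ and $X\sim\Bin(j,q)$ we have $1+\E L(j-X,k')\ge L(j,k)$ whenever $q=0$, and whenever $0<q<1$ and $w(k+jq/2)<L(j,k)$. Then $V\ge L$ at all reachable positions of every symmetric equilibrium.
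\end{lemma}
\begin{proof}
Otherwise, let $\pos{j,k}$ be the lexicographically first reachable position at which $\Delta=V-L$ is negative. By Observation~\ref{obs:eq}, $j\ge1$ and the hypothesis applies to the equilibrium probability $q$. Hence $\Delta(j,k)\ge\E\Delta(j-X,k')\ge\Pr[I=1]\,\Delta(j,k)$. This is impossible, since $\Pr[I=1]<1$.
\end{proof}

By \eqref{eq:idle} we may take $L=j+k$, which recovers the bound $V(j,k)\ge j+k$ of \cite{BO}.

\section{Warm-up -- Incentives Cost at Most a Factor of 2}\label{sec:warm}
We prove Theorem~\ref{thm:two} using one sequence that bounds the equilibrium cost from above and the symmetric optimum from below. Assume for now that $w>2$. Put $u=w/2-1$ and $\rho=1-2/w$, so that $1/\rho=1+1/u$. Let $b_0=0$, and let $b_j$ be the unique positive solution of
\[
b_j=b_{j-1}+\frac1{1-\rho^{b_j}}.
\]
Put $d_j=b_j-j$. The increments $d_j-d_{j-1}=\rho^{b_j}/(1-\rho^{b_j})$ are positive and decreasing, so $d$ is increasing and concave.

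\begin{claim}\label{clm:warm-safe}
The function $U(j,k)=j+k+d_j$ is safe.
\end{claim}
\begin{proof}
By \eqref{eq:idle}, the waiting inequality reads $\E I\le\E[d_j-d_{j-X}]$. It holds if $k\ge1$. If $k=0$ and the entering inequality fails, then $j\ge1$ and $\mu>2b_j/w$. The AM--GM inequality and Bernoulli's inequality (with exponent $b_j/j\ge1$) give
\[
\Pr[X=0]\le(1-\mu/j)^j\le\Big(1-\frac2w\cdot\frac{b_j}j\Big)^j\le\rho^{b_j}.
\]
Therefore $\E[d_j-d_{j-X}]\ge(1-\rho^{b_j})(d_j-d_{j-1})=\rho^{b_j}\ge\E I$.
\end{proof}

\begin{claim}\label{clm:warm-opt}
For all $j\ge0$ and $q\in(0,1]$ we have $d_j<u$ and $d_j\le\frac{(1-q)^{j+1}}q+\frac{vjq}2$.
\end{claim}
\begin{proof}
Let $\Delta=b_j-b_{j-1}\ge1$. Then $d_j-d_{j-1}=\Delta\rho^{b_j}$, and $\rho^{b_{j-1}}-\rho^{b_j}=\rho^{b_j}((1+1/u)^\Delta-1)\ge\Delta\rho^{b_j}/u$. Summing gives $d_j\le u(1-\rho^{b_j})<u$.

The second inequality is trivial for $j=0$. For $j=1$ we have $1/d_1=\rho^{-b_1}-1\ge(1+d_1)/u$, so $(d_1+2)^2/4\le1+d_1(1+d_1)\le1+u$. The right side of the desired inequality is $1/q-2+(u+\frac32)q\ge2\sqrt{u+1}-2\ge d_1$.

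Let $j\ge2$, and write $d_j=u(1-s^2)$ with $0<s<1$. Then $s^2\ge\rho^{b_j}\ge e^{-b_j/u}$. Using $-\ln s\ge(1-s)+(1-s)^2/2$ we get
\[
j/u\ge-2\ln s-(1-s^2)\ge2(1-s)^2.
\]
Put $\mu=jq$ and note that $v/2\ge u$. If $\mu\ge1$, then $v\mu/2\ge u>d_j$. Otherwise $q<1/2$ and $(1-q)^{j+1}\ge(1-\mu)/2$, so
\[
\frac{(1-q)^{j+1}}q+\frac{v\mu}2\ge u\Big(\frac{(1-s)^2(1-\mu)}\mu+\mu\Big)\ge u\big(2(1-s)-(1-s)^2\big)=d_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $w\le2$, entering at once costs at most $n-1$, so every equilibrium has social cost at most $n(n-1)\le2\,OPT(n,w)$.

Let $w>2$. By Claim~\ref{clm:warm-safe}, every equilibrium has social cost at most $n(n-1+d_{n-1})$. Now take a symmetric profile of finite cost, and a step in state $(m,k)$ with entry probability $q$. We claim that its expected overhead is at least $d_{m-1}\E X$. For $k\ge1$ this holds because $d_{m-1}<v$. For $k=0$ the expected overhead equals
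\begin{equation}\label{eq:empty}
\Big(\frac{(1-q)^m}q+\frac{v(m-1)q}2\Big)\E X,
\end{equation}
and Claim~\ref{clm:warm-opt} applies. By Observation~\ref{obs:over} and the concavity of $d$,
\[
OPT(n,w)\ge\frac{n(n-1)}2+\sum_{j=0}^{n-1}d_j\ge\frac{n(n-1+d_{n-1})}2.
\]
The factor $2$ is approached when $w>2$ is fixed and $n\to\infty$. This was shown in \cite{BO}, and also follows from Theorems~\ref{thm:main} and \ref{thm:opt}.
\end{proof}

\section{Bounds on the Cost of Nash Equilibria}\label{sec:NE}
The following two propositions are the core of Theorems~\ref{thm:main} and \ref{thm:all}. In them, $K_0$ and $K$ are absolute constants.

\begin{proposition}\label{prop:upper}
For every $w>2$ there is a safe function $U$ with $U(j,k)\le wF(j/w)+k+K_0$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $w\ge48$ and $\omega=w-12$, and let $s_j\ge0$ solve $s_j+K\ln(1+s_j)=j$. At every reachable position of every symmetric equilibrium,
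$V(j,k)\ge\omega F(s_j/\omega)+k-2K_0$.
\end{proposition}

Here is the intuition, which the proofs do not rely on. Suppose that the remaining cost of an agent is about $wx$. Indifference forces about $2\max\{x-k,0\}$ agents to enter when the queue has length $k$. Freeze $x$ and make these numbers Poisson. Then $\sigma(x)$ is the expected number of agents processed between consecutive idle steps. An agent may as well wait to be last, so each additional opponent costs him $1+1/\sigma(x)$. This is the differential equation $F'=1+1/\sigma(F)$, which is solved by \eqref{eq:F}.

\subsection{The candidate functions}
To account for the current length of the queue, define
\[
h_k(x)=\sum_{i=1}^k\frac{\sigma(x-i)}{\sigma(x)}\quad(x>0),\qquad h_k(0)=0,\qquad \varphi_z(\ell)=\sum_{i=0}^{\ell-1}\big(1+\sigma(z-i)\big).
\]
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:F}
\leavevmode
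\begin{enumerate}
\item[(a)] $\sigma$ is continuous and nondecreasing, and $\sigma(x)\ge2xe^{2x}$ for $x\ge0$, with equality on $[0,1]$.
\item[(b)] $F$ is concave, $F'=1+1/\sigma(F)$, and $F(t)\sim\sqrt t$ as $t\to0$. The function $g(t)=F(t)-t$ increases from $0$ to $\gamma\le1/2$, and $\gamma-g(t)\le e^{-2t}$. If $F(t)\ge1$ then $F(t)\le2t$, and if $F(t)\le1$ then $F(t)^2\le3t$.
\item[(c)] There is a constant $K_1$ such that for $t>0$ and $0\le\delta\le t$,
\[
F(t)-F(t-\delta)\le F'(t)\Big(\delta+\frac{K_1\delta^2}{t(1+t)}\Big).
\]
\item[(d)] There are a constant $K_0$ and a function $B:[0,\infty)\to[0,K_0]$ with $B(0)=0$ such that $B+h_k$ and $B-h_k$ are nondecreasing for every $k$. In particular, $0\le h_k\le B$.
\end{enumerate}
\end{lemma}

By part (a), $\varphi_z$ is increasing and concave on the nonnegative integers. Multiplying \eqref{eq:sigma} by $e^{-2x}$ and adding $\Pr[Z_{2x}>0]\,\sigma(x)$ to both sides shows that
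\begin{equation}\label{eq:fix}
\sigma(z)=\E\varphi_z(Z_\lambda)\quad\text{for }\lambda=2\max\{z,0\}.
\end{equation}
(For $z\le0$ both sides vanish.) Both bounds use the following identity.

\begin{claim}\label{clm:id}
For $x>0$ and all integers $k,X\ge0$,
\[
1+k'-k-X\Big(1+\frac1{\sigma(x)}\Big)-h_{k'}(x)+h_k(x)=\frac{\sigma(x-k)-\varphi_{x-k}(X)}{\sigma(x)}.
\]
\end{claim}
\begin{proof}
By \eqref{eq:idle}, the left side is $I-X/\sigma(x)-h_{k'}(x)+h_k(x)$. For $X=0$ this is $\sigma(x-k)/\sigma(x)$, whether or not $k=0$. For $X\ge1$ it is $-\big(X+\sum_{i=1}^{X-1}\sigma(x-k-i)\big)/\sigma(x)$.
\end{proof}

\subsection{An upper bound for all equilibria}
\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $x_j=F(j/w)$ and
\[
U(j,k)=wx_j+k+B(x_j)-h_k(x_j).
\]
Then $wx_j+k\le U(j,k)\le wx_j+k+K_0$. Since $U(0,k)=k$, the safety condition holds for $j=0$.

Let $j\ge1$ and $x=x_j$, and suppose that the entering inequality fails. Then $k+\mu/2>x$, so $\mu\ge2\max\{x-k,0\}$. By the concavity of $F$ and the monotonicity of $B-h_{k'}$,
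\[
wx_{j-X}\le wx-X\Big(1+\frac1{\sigma(x)}\Big),\qquad B(x_{j-X})-h_{k'}(x_{j-X})\le B(x)-h_{k'}(x).
\]
Claim~\ref{clm:id} now gives
\[
1+\E U(j-X,k')-U(j,k)\le\frac{\sigma(x-k)-\E\varphi_{x-k}(X)}{\sigma(x)}.
\]
Replacing $X$ by a Poisson variable of no larger mean cannot raise the expectation of an increasing concave function (Lemma~\ref{lem:poisson}(a)). So by \eqref{eq:fix} the right side is at most $0$.
\end{proof}

\subsection{A matching lower bound for symmetric equilibria}
Both the concavity of $F$ and the difference between binomial and Poisson variables now work against us. Replacing $j$ by $s_j$ pays for the first, and replacing $w$ by $\omega$ pays for the second.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $K=8K_1$. As a function of a real variable $j$, $s_j$ is increasing and convex, and
\begin{equation}\label{eq:s}
\max\Big\{\frac j{1+K},\ j-K\ln(1+j)\Big\}\le s_j\le j.
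\end{equation}
Put $y_j=F(s_j/\omega)$ and
\[
L(j,k)=\omega y_j+k-B(y_j)-h_k(y_j).
\]
It suffices to verify the hypothesis of Lemma~\ref{lem:lower}. Clearly $L(0,k)=k$. Fix $j\ge1$, $k$ and $q$ as in that lemma, and write $s=s_j$, $t=s/\omega$, $y=F(t)$, $\mu=jq$ and $\lambda=2\max\{y-k,0\}$. Either $q=0$ or $w(k+\mu/2)<\omega y+k$. Since $\omega\le w-1$, in both cases
\begin{equation}\label{eq:mu}
\mu\le\frac\omega w\lambda.
\end{equation}

\emph{Step 1: $\E[\omega y-\omega y_{j-X}]\le\mu F'(t)$.} Let $\alpha=\frac{1+s}{1+s+K}$ be the derivative of $s_j$ at $j$. By convexity, $s-s_{j-X}\le\alpha X$. Also $\mu\le2y\le2t+1$, so $\E X^2\le\mu(1+\mu)\le2\mu(1+t)$. Lemma~\ref{lem:F}(c) gives
\[
\E[\omega y-\omega y_{j-X}]\le F'(t)\Big(\alpha\mu+\frac{K_1\alpha^2\,\E X^2}{s(1+t)}\Big)\le\mu F'(t)\Big(\alpha+\frac{2K_1\alpha^2}s\Big).
\]
Since $1-\alpha=8K_1\alpha/(1+s)$, the last factor is at most $1$ provided that $\alpha(1+s)/s\le4$. This is clear for $s\ge1$. For $s<1$ it follows from $\alpha\le2/(1+K)$ and $s\ge1/(1+K)$.

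\emph{Step 2: $\E\varphi_{y-k}(X)\le\sigma(y-k)$.} This is trivial for $q=0$. So let $q>0$, which forces $y>k$ by \eqref{eq:mu}.

Suppose that $y\ge1$. Then $y\le2t\le2j/\omega$, and \eqref{eq:mu} gives $q\le4/w$. Hence
\[
-j\ln(1-q)\le\frac\mu{1-q}\le\frac{\omega}{w-4}\lambda\le\lambda.
\]
By Lemma~\ref{lem:poisson}(b), $X$ is stochastically dominated by $Z_\lambda$, and \eqref{eq:fix} applies.

Suppose that $y<1$. Then $k=0$, $\sigma(y)=\lambda e^\lambda$ and $y^2\le3j/\omega$. By \eqref{eq:mu}, $jq^2=\mu^2/j\le12/w\le1/4$. In particular $q\le1/2$, and so
\[
(1-q)^j\ge e^{-\mu-jq^2}\ge e^{-\lambda}(1-12/w)=e^{-\lambda}\omega/w.
\]
Therefore $\E\varphi_y(X)=\mu+\sigma(y)\big(1-(1-q)^j\big)\le\sigma(y)+\mu-\lambda\omega/w\le\sigma(y)$.

\emph{Conclusion.} We have $F'(t)=1+1/\sigma(y)$, and $B+h_{k'}$ is nondecreasing. Thus Step~1, Claim~\ref{clm:id} and Step~2 give
\[
1+\E L(j-X,k')-L(j,k)\ge\frac{\sigma(y-k)-\E\varphi_{y-k}(X)}{\sigma(y)}\ge0.\qedhere
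\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:all}}
\begin{proof}[The uniform formula]
By Proposition~\ref{prop:upper} and Lemma~\ref{lem:safe}, each agent in each Nash equilibrium pays at most $wF(n/w)+K_0$. Since $wF(n/w)\ge n$, an additive constant is a relative error of $O(1/n)$.

Let $S$ be a symmetric equilibrium. If $w<48$, then $c_{n,w}(S)\ge n-1\ge wF(n/w)-25$. If $w\ge48$, put $s=s_{n-1}$. By Lemma~\ref{lem:F}(b),
\[
\omega F(s/\omega)\ge s+\omega g(s/w)\ge wF(s/w)-6\ge\frac sn\,wF(n/w)-6.
\]
By \eqref{eq:s}, $s/n=1-O(\frac{\log n}n)$. Proposition~\ref{prop:lower} now gives the first statement of Theorem~\ref{thm:main}. Dividing social costs by $n(n-1)/2$ completes the proof of Theorem~\ref{thm:all}.
\end{proof}

\begin{proof}[The error term is sharp]
Fix $n$ and let $w\to\infty$; in this paragraph constants may depend on $n$. By the upper bound, $V=O(\sqrt w)$ at all reachable positions. So the entry probability at $\pos{j,0}$, for $j\geq 1$, is $q=2V(j,0)/(jw)=o(1)$. Observation~\ref{obs:eq} gives
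\[
V(j,0)=\frac{1+o(1)}{jq}+V(j-1,0)+o(\sqrt w)=\frac{(1+o(1))\,w}{2V(j,0)}+V(j-1,0)+o(\sqrt w).
\]
By induction $V(j,0)/\sqrt w\to\beta_j$, where $\beta_0=0$ and $\beta_j>0$ solves $\beta_j=\beta_{j-1}+1/(2\beta_j)$. Squaring gives $\beta_j^2=\beta_{j-1}^2+1-1/(4\beta_j^2)$. Hence $\beta_j^2\le j$, and then $\beta_{n-1}^2\le n-\frac14\ln n$. On the other hand $wF(n/w)/\sqrt w\to\sqrt n$. So the limiting relative error is at least $\frac{\ln n}{8n}$.
\end{proof}

\begin{proof}[The case $n\ge w^2$]
Put $D(j,k)=V(j,k)-j-k$ at reachable positions. We know that $0\le D\le\gamma w+K_0$, so it remains to prove the lower bound for large $w$. For $w^2/2\le j\le w^2$, Proposition~\ref{prop:lower}, \eqref{eq:s} and Lemma~\ref{lem:F}(b) give
\[
D(j,k)\ge\omega g(s_j/\omega)-K\ln(1+j)-2K_0\ge D_0,
\]
for some $D_0=\gamma w-O(\log w)$ in $[0,w]$ that does not depend on $j$ or $k$.

We show that play is unlikely to jump over this range of $j$. Let $j>w^2$. If $q>0$, then $wjq/2=V(j,k)-wk\le j+\gamma w+K_0\le2j$, so $q\le4/w\le2^{-8}$. Hence $\Pr[X>j/2\mid X\ge1]\le2^jq^{j/2-1}\le2^{-j}$. By Observation~\ref{obs:eq} and \eqref{eq:idle}, $D(j,k)\ge\E D(j-X,k')$. The outcome $X=0$ either lowers $k$ or repeats the position, and the latter has probability less than $1$. Lexicographic induction therefore gives
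\[
D(j,k)\ge D_0\Big(1-\sum_{w^2<i\le j}2^{-i}\Big)=\gamma w-O(\log w)\qquad\text{for all }j\ge w^2/2.
\]
Taking $j=n-1$ and $k=0$ completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Symmetric equilibria are not always the worst}
We change a symmetric equilibrium in the state with three agents outside and one in line. There, an equilibrium in which only two agents randomize turns out to be more costly on average.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Write $w=2+\eps$ with $0<\eps\le0.02$, fix a symmetric equilibrium $S$, and again put $D(j,k)=V(j,k)-j-k$. By Observation~\ref{obs:eq}, all positions with $j+k\le n-2$ are reachable. By Claims~\ref{clm:warm-safe} and \ref{clm:warm-opt}, $0\le D<\eps/2$. It follows that $wk>V(j,k)$, and so nobody enters, when $j=1$ and $k\ge1$, and when $j=2$ and $k\ge2$.

\emph{Small positions under $S$.} At $\pos{1,0}$ we have $V=wq/2=1/q$. Thus $D(1,k)=\delta$ for all reachable $\pos{1,k}$, where $\delta=\sqrt{w/2}-1\in[\eps/5,\eps/4]$. Let $\eta=D(2,0)$. The entry probability at $\pos{2,0}$ satisfies $wq=2+\eta$, so $1-q\le\eps/2$ and
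\[
\eta=(1-q)^2(1+\eta)+2q(1-q)\delta\le1.01\,\eps^2/4+\eps\delta\le3\eps\delta\le0.06\,\delta.
\]
With $q$ now denoting the entry probability at $\pos{2,1}$, we get for $1\le k\le n-4$
\begin{equation}\label{eq:sym3}
D(2,k)=D(2,1)=(1-q)^2\eta+2q(1-q)\delta\le0.56\,\delta.
\end{equation}

\emph{A worse continuation.} Suppose that three agents are outside and $k\ge1$ are in line. Call one of the three \emph{passive} and the others \emph{active}. All three wait until the queue has length $1$. In that step the passive agent waits, and each active agent enters with probability
\[
p=\frac{1-\eps+\eta}{1+\eps/2-\delta+\eta}\in[0.97,1).
\]
After that step, or after any earlier entry, everyone follows $S$.

This is an equilibrium. The choice of $p$ gives $w(1+p/2)=3+(1-p)\eta+p\delta$, so the active agents are indifferent. The passive agent pays $3+(1-p)^2\eta+2p(1-p)\delta\in[3,3+\delta]$, while entering would cost him $w(1+p)>3.9$. At queue length $k\ge2$ each agent pays at most $k+2+\delta<wk$, so nobody enters early. The average cost of the three agents is at least $k+2+\frac23p\delta>k+2+0.64\,\delta$. By \eqref{eq:sym3}, this exceeds $V(2,k)$.

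\emph{The full game.} Until the first entry, let everyone enter with a common probability $q$, to be chosen below. If the first batch of entrants leaves exactly three agents outside, play the continuation above, with $k=n-4\ge1$. Otherwise follow $S$.

The passive agent is selected as follows. For $n\ge6$, use the relative order in the queue of the three lowest-numbered entrants, assigning two of the six orders to each agent outside. For $n=5$, number the agents by $\mathbb Z_5$. Every triple has the form $\{i-d,i,i+d\}$ for a unique $i$, and this $i$ is passive. Each agent lies in six triples and is passive in two of them. In both cases, an agent who waits and is left outside with two others is passive with conditional probability $1/3$.

Let $\widetilde W(q)$ be the cost of an agent who waits until someone else enters and then follows this profile. Let $W(q)$ be the corresponding cost when the continuation is always $S$. Both are continuous on $(0,1]$, and $\widetilde W>W$ on $(0,1)$. If $q_0\in(0,1)$ is the initial entry probability of $S$, then
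\[
\widetilde W(q_0)>W(q_0)=\frac{w(n-1)q_0}2,\qquad \widetilde W(1)=n-1<\frac{w(n-1)}2.
\]
So some $q\in(q_0,1)$ satisfies $\widetilde W(q)=w(n-1)q/2$. With this $q$ all agents are indifferent until the first entry, and every continuation is an equilibrium. The profile is thus a Nash equilibrium, and each agent pays $w(n-1)q/2>c_{n,w}(S)$.
\end{proof}

\section{Bounds on the Cost of Symmetric Optimal Solutions}\label{sec:OPT}
In this section $w\ge2$, so that $v=w-1\ge1$, and $X$ counts all entrants of a step. Put $r_m=R(m/v)$. We prove the following sharper form of Theorem~\ref{thm:opt}.

\begin{theorem}\label{thm:opt-add}
For every $n\ge2$ and $w\ge2$,
\[
OPT(n,w)=\frac{n(n-1)}2+v\sum_{m=1}^nr_m+O(n+\sqrt{wn}).
\]
\end{theorem}

Let $\lambda(r)$ be a maximizer in \eqref{eq:a}, with $\lambda(r)=0$ for $r\le0$. Put $A_k(r)=\sum_{i=1}^ka(r-i)$ and $A(r)=\sum_{i\ge1}a(r-i)$. The next lemma is proved in the appendix.

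\begin{lemma}\label{lem:a}
The function $a$ is convex and nondecreasing, and $R$ is increasing and concave. For $r>0$ we have $A(r)\le a(r)$ and $0<\lambda(r)^2\le32\,a(r)$. Moreover, $R(\theta)\le\sqrt{2\theta}$, $R(\theta)\sim\sqrt{2\theta}$ as $\theta\to0$, and $R(\theta)=\log^*\theta+O(1)$ for $\theta\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:opt} from Theorem~\ref{thm:opt-add}]
The sum $v\sum_m r_m$ differs from $\int_0^nvR(s/v)\,ds$ by at most $vr_n\le\sqrt{2vn}$. Concavity and monotonicity give $vR(s/v)\le wR(s/w)\le vR(s/v)+R(n)$ for $s\le n$. Hence
\[
OPT(n,w)=w^2H(n/w)+O(n\log^*n+\sqrt{wn}).
\]
Since $H(t)=\Omega(t^2+t^{3/2})$, the main term is $\Omega(n^2+n\sqrt{wn})$, which proves the first statement. For fixed $w$, Lemma~\ref{lem:a} gives $\sum_mr_m=n\log^*n+O_w(n)$, which proves the second.
\end{proof}

The analysis of the symmetric optimum in \cite[Section~5]{BO} considers only profiles that never enter a nonempty queue, on the grounds that such entries are wasteful. This restriction is in fact not without loss of generality. The bracket in \eqref{eq:empty} is $\Omega(\log m)$: use its second term if $q\ge\frac{\ln m}{2m}$, and its first term otherwise. So for fixed $w$ the restricted profiles have total overhead $\Omega(n\log n)$, while the optimum has $\Theta(n\log^*n)$. Entering early insures against idle steps. The limiting ratios obtained in \cite{BO} are not affected, as our formula confirms.

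\subsection{A general formula for the cost}
Let $\psi_z(\ell)=\sum_{i=0}^{\ell-1}a(z-i)$, a nondecreasing concave function of $\ell$. Just as for \eqref{eq:fix}, the definition \eqref{eq:a} can be rewritten as
\begin{equation}\label{eq:bell}
a(z)\ge z\lambda-\frac{\lambda^2}2+\E\psi_z(Z_\lambda)\quad\text{for all }\lambda\ge0,\qquad\text{with equality at }\lambda=\lambda(z).
\end{equation}
For a step in state $(m,k)$, put $z=r_m-k$ and
\[
Y=a(z)-zX+\frac{X(X-1)}2-\psi_z(X).
\]

\begin{lemma}\label{lem:formula}
If a symmetric profile has finite social cost, this cost equals
\[
\frac{n(n-1)}2+v\,\E\sum_{\rm steps}r_mX+v\,\E\sum_{\rm steps}Y+O(n).
\]
\end{lemma}
\begin{proof}
Checking $X=0$ and $X\ge1$ separately gives $a(z)-\psi_z(X)=a(r_m)I+A_k(r_m)-A_{k'}(r_m)$. Since $a(r_m)=m/v$, the overhead of the step is
\[
v\big(Y+r_mX+A_{k'}(r_m)-A_k(r_m)\big).
\]
Initially $k=0$, and after the last entry $r_m=r_0=0$. So regrouping the terms gives
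\[
\sum_{\rm steps}\big(A_{k'}(r_m)-A_k(r_m)\big)=\sum_{\rm steps}\big(A_{k'}(r_m)-A_{k'}(r_{m-X})\big).
\]
Each term on the right lies between $0$ and $A(r_m)-A(r_{m-X})$. The sum thus lies between $0$ and $A(r_n)\le a(r_n)=n/v$. Now apply Observation~\ref{obs:over}.
\end{proof}

\subsection{An upper bound on $OPT(n,w)$}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:opt-add}]
In state $(m,k)$ let $\lambda=\lambda(r_m-k)$, and let each agent enter with probability $\min\{1,\lambda/m\}$. This is positive when $k=0$, so the cost is finite. By Lemma~\ref{lem:a}, $\lambda^2\le32m/v$. We bound the two sums in Lemma~\ref{lem:formula}.

If $\lambda\le m$, then $\E X=\lambda$ and $\E X(X-1)\le\lambda^2$. Also $\E\psi_z(X)\ge\E\psi_z(Z_\lambda)$ by Lemma~\ref{lem:poisson}(a). So \eqref{eq:bell} gives $\E Y\le0$. If $\lambda>m$, then $z>0$, $mv<32$, and everyone enters. This happens at most once, and then $vY\le m+vm^2/2=O(1)$.

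For the other sum, use the labels from Observation~\ref{obs:over}. Let $N_\ell$ be the number of agents who enter together with label $\ell$ and have smaller labels. Then
\[
\sum_{\rm steps}r_mX-\sum_{i=1}^nr_i=\sum_{\ell=1}^n(r_\ell-r_{\ell-1})N_\ell.
\]
In each step, reveal the decisions one at a time and give each entrant the next label. When label $\ell$ is given out, the remaining decisions of that step are still independent of everything revealed. Hence $\E N_\ell\le\sqrt{32n/v}$. So $v$ times the expectation of the right side is at most $vr_n\sqrt{32n/v}\le8n$.
\end{proof}

\subsection{A lower bound on $OPT(n,w)$}
\begin{claim}\label{clm:Y}
In any state $(m,k)$, if $X\sim\Bin(m,q)$ and $\mu=mq$, then $v\,\E Y\ge-O\big(\mu\,(1+\sqrt{v/m})\big)$.
\end{claim}
\begin{proof}
If $z\le0$ then $Y\ge0$, so let $z>0$. Put $\theta=m/v$, so that $z\le\sqrt{2\theta}$ and $A(z)\le a(z)\le\theta$. If $m=1$, then $vY\ge-vzX\ge-\sqrt{2v}\,X$, which suffices. Let $m\ge2$. Since $\psi_z\le a(z)+A(z)$ and $\E X(X-1)=\mu^2(1-1/m)$,
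\begin{equation}\label{eq:crude}
\E Y\ge\mu^2/4-\sqrt{2\theta}\,\mu-\theta.
\end{equation}
This is nonnegative for $\mu\ge7\sqrt\theta$, so assume that $\mu<7\sqrt\theta$.

If $q>1/2$, then $\mu>1$ and $mv<196$. So \eqref{eq:crude} gives $v\,\E Y\ge-\sqrt{2mv}\,\mu-m\ge-O(\mu)$.

If $q\le1/2$, put $\lambda=-m\ln(1-q)\in[\mu,\mu(1+q)]$. By \eqref{eq:bell} and Lemma~\ref{lem:poisson}(b), $a(z)\ge z\mu-\lambda^2/2+\E\psi_z(X)$. Hence
\[
\E Y\ge-\frac{\lambda^2-\mu^2}2-\frac{\mu^2}{2m}\ge-\mu\cdot\frac{3\mu^2+\mu}{2m}.
\]
The claim follows from $\mu<7\sqrt{m/v}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:opt-add}]
Take any symmetric profile of finite cost. Observation~\ref{obs:over} gives $\sum_{\rm steps}r_mX\ge\sum_{i=1}^nr_i$ and
\[
\sum_{\rm steps}X\big(1+\sqrt{v/m}\big)\le\sum_{i=1}^n\big(1+\sqrt{v/i}\big)\le n+2\sqrt{vn}.
\]
By Claim~\ref{clm:Y}, $v\,\E\sum_{\rm steps}Y\ge-O(n+\sqrt{vn})$. Lemma~\ref{lem:formula} completes the proof.
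\end{proof}

\appendix
\section{Auxiliary Claims}
We begin with three standard facts about Poisson variables.

\begin{lemma}\label{lem:poisson}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f$ be nondecreasing and concave on the nonnegative integers, and let $X$ be a sum of independent Bernoulli variables with $\E X\ge\lambda$. Then $\E f(X)\ge\E f(Z_\lambda)$.
\item[(b)] $\Bin(j,q)$ is stochastically dominated by $Z_\lambda$ whenever $\lambda\ge-j\ln(1-q)$.
\item[(c)] If $i\ge0$ is an integer and $\lambda\ge i+1$, then $\Pr[Z_\lambda>i]\ge1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For integers $c,\ell\ge0$, concavity gives $f(c+\ell)\le f(c)+\ell(f(c+1)-f(c))$, with equality for $\ell\in\{0,1\}$. So replacing one Bernoulli summand by an independent Poisson variable of the same mean cannot increase the expectation. Replace them all, and then use monotonicity.

(b) A Bernoulli variable of mean $q$ has the law of $\min\{1,Z_{-\ln(1-q)}\}$.

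(c) For $0\le\ell\le i$, the AM--GM inequality gives $\Pr[Z_\lambda=i+1+\ell]/\Pr[Z_\lambda=i-\ell]\ge(\lambda/(i+1))^{2\ell+1}\ge1$. Summing over $\ell$ gives $\Pr[Z_\lambda>i]\ge\Pr[Z_\lambda\le i]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
Part (a) follows from \eqref{eq:sigma} by induction on $\lceil x\rceil$. The same induction shows that $\sigma$ is smooth between consecutive integers.

(b) Differentiating \eqref{eq:F} gives $F'=1+1/\sigma(F)$, which is nonincreasing. Since $\sigma(x)\sim2x$ as $x\to0^+$, we have $F(t)\sim\sqrt t$. Next, $g(t)=\int_0^{F(t)}dx/(1+\sigma(x))$ and $1+\sigma(x)\ge1+2xe^{2x}\ge e^{2x}$. This gives the statements about $g$. If $F(t)\ge1$, then $t\ge F(t)-1/2\ge F(t)/2$. On $[0,1]$ we have $\sigma(x)/(1+\sigma(x))\ge2x/3$, which gives the last statement.

For (c) and (d) we first show that for non-integer $x>0$,
\begin{equation}\label{eq:der}
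0\le\sigma'(x)\le4\lceil x\rceil\,(1+\sigma(x)).
\end{equation}
On $(0,1)$ we have $\sigma'=2\sigma+2e^{2x}\le4(1+\sigma)$. For $x>1$, with $Z=Z_{2x}$,
\[
\sigma'(x)=2\sigma(x)+2e^{2x}\Big(1+\sum_{1\le i<x}\Pr[Z=i]\,\sigma(x-i)\Big)+e^{2x}\sum_{1\le i<x}\Pr[Z>i]\,\sigma'(x-i).
\]
For $1\le i<x$ we have $\Pr[Z=i]\le\Pr[Z=i+1]\le\Pr[Z>i]$, so the middle term is at most $2\sigma(x)$. By induction and $\sum_{i\ge1}\Pr[Z>i]\le2x$, the last term is at most $4(\lceil x\rceil-1)\sigma(x)$. This proves \eqref{eq:der}.

(c) The derivative $F'$ is continuous on $(0,\infty)$, and $F''=-\sigma'(F)F'/\sigma(F)^2$ outside a discrete set. For $t\le1$ we have $\sigma(F(t))=\Theta(\sqrt t)$, so $F'(t)=\Theta(t^{-1/2})$ and $|F''(t)|=O(t^{-3/2})$. For $t\ge1$ we have $F'(t)=\Theta(1)$, and \eqref{eq:der} gives $|F''(t)|=O(te^{-2t})$. Put
\[
\kappa(t)=\frac{F'(t)}{t(1+t)}=\Theta\big(\min\{t^{-3/2},t^{-2}\}\big).
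\]
Then $|F''|=O(\kappa(t))$ on $[t/2,t]$, and integrating twice handles $\delta\le t/2$. For $\delta>t/2$, using $F'\ge1$,
\[
F(t)-F(t-\delta)-\delta F'(t)\le g(t)=O(\min\{\sqrt t,1\})=O(\delta^2\kappa(t)).
\]

(d) Each $h_k$ is continuous and vanishes on $[0,1]$. For $x>1$, \eqref{eq:sigma} and Lemma~\ref{lem:poisson}(c) give $\sigma(x)\ge\frac12e^{2x}(1+\sigma(x-1))$. The sum defining $h_k(x)$ has at most $x$ nonzero terms. So by the quotient rule and \eqref{eq:der}, $|h_k'(x)|\le K_2x^2e^{-2x}$ at non-integer $x$, with a constant $K_2$ that does not depend on $k$. Take $B(x)=K_2\int_0^xy^2e^{-2y}\,dy$ and $K_0=K_2/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:a}]
Let $f_r(\lambda)$ be the bracket in \eqref{eq:a}. It is continuous in $\lambda$ and negative for large $\lambda$, so the maximum is attained. Formula \eqref{eq:a} is also valid for $r\le0$. By induction on $N$, the function $a$ is therefore a maximum of convex nondecreasing functions on $(-\infty,N]$, and so is convex and nondecreasing. For $r>0$, the choice $\lambda=r$ gives
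\begin{equation}\label{eq:alow}
a(r)\ge e^rr^2/2.
\end{equation}
Hence $R$ is well defined, increasing and concave, $R(\theta)\le\sqrt{2\theta}$, and $\lambda(r)>0$.

Only indices $i<r$ contribute to $f_r$, and for them $2r\ge i+1$. So Lemma~\ref{lem:poisson}(c) gives
\begin{equation}\label{eq:half}
f_r(\lambda)\ge r\lambda-\lambda^2/2+A(r)/2\qquad\text{for }\lambda\ge2r.
\end{equation}
If $r\le1$ then $A(r)=0$. If $r>1$, the choice $\lambda=2r$ gives $a(r)\ge e^{2r}A(r)/2\ge A(r)$.

Now let $\lambda=\lambda(r)$. Since $f_r(\lambda)>0$, we have $A(r)>\lambda^2/2-r\lambda$. If $\lambda\le4r$, then $\lambda^2\le32\,a(r)$ by \eqref{eq:alow}. Otherwise \eqref{eq:half} gives $a(r)\ge f_r(\lambda/2)\ge\lambda^2/8$.

The inequality $A(r)>\lambda^2/2-r\lambda$ also gives $\lambda\le2r+\sqrt{2A(r)}$, and so
\begin{equation}\label{eq:aup}
a(r)\le e^{2r+\sqrt{2A(r)}}\big(r^2/2+A(r)\big).
\end{equation}
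Together with \eqref{eq:alow}, this shows that $a(r)\sim r^2/2$ as $r\to0^+$, that is, $R(\theta)\sim\sqrt{2\theta}$.

Finally, let $r$ be large. By \eqref{eq:alow}, $a(r-1)$ is at least exponential in $r$. Also $a(r-1)\le A(r)=a(r-1)+A(r-1)\le2a(r-1)$. Applying \eqref{eq:half} with $\lambda=\sqrt{a(r-1)}$ for the lower bound, and \eqref{eq:aup} for the upper bound, we get
\[
\exp\big(\sqrt{a(r-1)}\big)\le a(r)\le\exp\big(a(r-1)\big).
\]
The left inequality implies that $b=\sqrt a/4$ satisfies $b(r)\ge\exp(b(r-1))$ for large $r$. Thus $a(r)$ lies between two towers of exponentials of height $r+O(1)$, which means that $R(\theta)=\log^*\theta+O(1)$.
\end{proof}

\end{document}
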